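\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,enumitem,hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mad}{\operatorname{mad}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{Optimal Distributed Coloring for Everywhere Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs of arboricity $\alpha$ can require $2\alpha$ colors, and coloring them distributedly with $O(\alpha)$ colors requires logarithmic time. Ghaffari and Lymouri [DISC'17] obtained $(2+\eps)\alpha$ colors in $O(\log n)$ rounds when $\alpha=\tilde\Omega(\log n)$, and $O(\alpha\log\alpha)$ colors in general. Aboulker, Bonamy, Bousquet and Esperet [PODC'18] obtained $2\alpha$ colors in $O(\alpha^4\log^3 n)$ rounds.

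We give $O(\log n)$-round algorithms in the $\mathsf{LOCAL}$ model that color any $n$-vertex graph of arboricity $\alpha$
\begin{itemize}
\item with $2\alpha$ colors, with high probability, for every $\alpha\ge2$, or
\item with $O(\alpha^{1+\eps})$ colors, deterministically, for any constant $\eps>0$.
\end{itemize}
The hidden constants do not depend on $\alpha$. The first result is optimal in the number of colors and, for $\alpha\le n^{1-\Omega(1)}$, in the number of rounds. The second answers Open Problem 11.11 in the book of Barenboim and Elkin.
\end{abstract}

\section{Introduction and Related Work}

The usual way to color a sparse network is to peel it into $O(\log n)$ layers of small degree and to color the layers in reverse order. This loses colors, since fast peeling needs a degree threshold above the average degree. It also loses time, since each layer waits for the previous one. We show that both losses can be avoided at once.

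\subsection{Definitions and Setup}

\paragraph{Sparsity} The \emph{arboricity} of a graph $G=(V,E)$ is the least number of forests that cover $E$. Its \emph{maximum average degree} is $\mad(G)=\max_{X}2|E(X)|/|X|$, over nonempty $X\subseteq V$. A graph of arboricity at most $\alpha$ has $\mad(G)<2\alpha$, and so contains no $K_{2\alpha+1}$. We write $[k]=\{1,\dots,k\}$ and $y^+=\max\{y,0\}$.

\paragraph{The Distributed Model} We use the $\mathsf{LOCAL}$ model \cite{Linial}. The $n$ vertices have distinct $O(\log n)$-bit identifiers and exchange messages of any size with their neighbors in synchronous rounds. They know $n$ and the given upper bound on the arboricity or on $\mad(G)$, which we may assume is at most $n$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any fixed $c\ge2$.

\subsection{Known Results and Open Problems}

\paragraph{Lower Bounds} The clique $K_{2\alpha}$ has arboricity $\alpha$, so $2\alpha$ colors are needed. For $\alpha=1$ this number is out of reach, since $2$-coloring a path takes $\Omega(n)$ rounds \cite{Linial}.

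For $\alpha\ge2$ and constant $C$, a blow-up of Linial's girth argument shows that $C\alpha$ colors require $\Omega(\log(n/\alpha))$ rounds. Put $a=\lfloor\alpha/2\rfloor$. Take a graph with at most $n/a$ vertices, girth $\Omega(\log(n/a))$ and independence ratio below $1/(3C)$ \cite{Erdos}. Replace its vertices by $a$-cliques and its edges by complete bipartite graphs. The result is not $C\alpha$-colorable. But a faster algorithm sees around each edge only the blow-up of a tree, which has arboricity below $2a$. It would err on each edge with probability at most $n^{-2}$, and so would sometimes color the whole graph.

\paragraph{Known Randomized Algorithms} In $O(\log n)$ rounds, Ghaffari and Lymouri \cite{GL} color with $\min\{(2+\eps)\alpha+O(\log n\log\log n),\,O(\alpha\log\alpha)\}$ colors. They obtain $O(\alpha)$ colors in $O(\log n\cdot\min\{\log\log n,\log\alpha\})$ rounds.

\paragraph{Known Deterministic Algorithms} Barenboim and Elkin obtain $O(\alpha^2)$ colors in $O(\log n)$ rounds \cite{BE10}, and $O(\alpha^{1+\eps})$ colors in $O(\log\alpha\log n)$ rounds \cite{BE11}. For $(2+\eps)\alpha$ colors, Ghaffari and Kuhn \cite{GK} need $O(\log^3\alpha\log n)$ rounds. The result closest to ours is due to Aboulker, Bonamy, Bousquet and Esperet \cite{ABBE}. For $k\ge\max\{3,\mad(G)\}$, they $k$-list-color any $K_{k+1}$-free graph in $O(k^4\log^3n)$ rounds. They ask whether randomization can remove the factor polynomial in $k$. Logarithmic time is known in special cases, including $5$-coloring of planar graphs \cite{Postle} and $\Delta$-coloring for constant maximum degree $\Delta$ \cite{BBN}.

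\paragraph{Open Problem} Open Problem 11.11 of \cite{BEbook} asks whether significantly fewer than $\alpha^2$ colors can be achieved in deterministic $O(\log n)$ time. Its randomized version was the motivation for \cite{GL}.

\subsection{Our Contribution}

\begin{theorem}\label{thm:main}
There is a randomized distributed algorithm that, given an integer $k\ge3$ and an $n$-vertex graph $G$ with $\mad(G)\le k$ and no $K_{k+1}$, computes a $k$-coloring in $O(\log n)$ rounds, w.h.p. The hidden constant does not depend on $k$. In particular, for every $\alpha\ge2$, graphs of arboricity $\alpha$ can be $2\alpha$-colored in $O(\log n)$ rounds, w.h.p.
\end{theorem}

\begin{theorem}\label{thm:det}
For $0<\eps\le1$, there is a deterministic distributed algorithm that colors any $n$-vertex graph of arboricity $\alpha$ with $O(\alpha^{1+\eps})$ colors in $O(\eps^{-3}\log n)$ rounds.
\end{theorem}

Section~\ref{sec:high} proves Theorem~\ref{thm:main} for $k$ above an absolute constant, and Section~\ref{sec:low} handles the remaining $k$. Section~\ref{sec:det} proves Theorem~\ref{thm:det} and can be read independently.

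Unlike \cite{GL}, both theorems use large messages. With small messages we obtain $\lceil(2+\eps)\alpha\rceil$ colors in $O(\log n)$ rounds for all $\alpha$ (Lemma~\ref{lem:warm}). Unlike \cite{ABBE}, we do not treat lists. We also leave open a deterministic version of Theorem~\ref{thm:main}. It would give $(\Delta+1)$-coloring in $O(\log n)$ rounds, where the best known bound is $\tilde O(\log^{5/3}n)$ \cite{GG}.

\section{Warm Up: Coloring and Peeling Without Waiting}

\subsection{Coloring All Layers at Once}

\begin{lemma}\label{lem:warm}
For constant $\eps>0$, a $\lceil(2+\eps)\alpha\rceil$-coloring can be computed in $O(\log n)$ rounds, w.h.p., with $O(\log n)$-bit messages.
\end{lemma}
\begin{proof}
Let $q=\lceil(2+\eps)\alpha\rceil$ and $d=(2+\eps/2)\alpha$. Repeatedly removing all vertices of degree at most $d$ gives the $H$-partition of \cite{BE10}. It has $\ell=O(\log n)$ layers, and each vertex has at most $d$ neighbors in its own and higher layers.

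Initially all vertices are active. In each round, each active vertex takes a uniformly random color. A vertex is active in the next round if it shares its color with a higher neighbor, or if it was just active and shares its color with a neighbor in its own layer. Once no vertex is active, the coloring is proper.

Let $p_t(j)$ be the largest probability that a vertex of layer $j$ is active in round $t$, and let $\rho=d/q$. An inactive vertex is activated only when a higher neighbor draws its color. Hence $p_{t+1}(j)\le\rho\,p_t(j)+\max_{j'>j}p_t(j')$. By induction, $p_t(j)\le(\frac{2}{1-\rho})^{\ell-j}(\frac{1+\rho}{2})^{t-1}$.
\end{proof}

Thus each layer may amplify the disturbances from above by a constant factor, at the cost of only a constant number of rounds.

\subsection{Peeling by Private Plans}

With only $k$ colors we need removable layers that are harder to recognize. We therefore let every vertex $a$ collect a ball of radius $O(\log n)$ and compute on its own a \emph{plan}. This is a sequence of disjoint sets $L^a_1,\dots,L^a_\ell$, with $\ell=O(\log n)$, one of which contains $a$. Write $H^a_i=G-\bigcup_{j<i}L^a_j$.

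The \emph{stage} of a vertex $v$ is the least $i$ such that $v\in L_i^a$ for some $a$. Let $L_i$ be the set of vertices of stage $i$, and let $G_i$ be induced by the stages $\ge i$. For every $a$,
\[
G_i\subseteq H_i^a\qquad\text{and}\qquad L_i^a\cap V(G_i)\subseteq L_i .
\]

Let $B_r$ be the ball of radius $r$ around $a$ in $G$. While planning, $a$ maintains a radius $r$, which drops by at most $3$ in each of $O(\log n)$ phases. Its initial value $r_0=O(\log n)$ is large enough that $r\ge10$ throughout. The vertex $a$ works inside $B_{r_0+1}$ and removes only vertices of $B_{r_0}$, whose neighborhoods it knows. All plans are computed and announced to the vertices concerned in $O(\log n)$ rounds.

\section{Coloring for High-Arboricity Graphs}\label{sec:high}

Fix absolute constants
\[
10^{-5}=\eta\gg\zeta\gg\delta\gg\gamma\gg\xi\gg1/k_0,
\]
each sufficiently small in terms of the previous ones. In this section $k\ge k_0$.

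\paragraph{Algorithm Outline} Steps 1 and 2 peel the graph into layers made of single vertices and near-cliques. Some of these have slightly too many neighbors. Step 3 makes room for them by pinning random colors on some vertices. Step 4 colors all layers at once, as in Lemma~\ref{lem:warm}.

The split into sparse vertices and near-cliques, the savings from repeated colors, and the pairing of non-adjacent vertices go back to Reed \cite{Reed}. See \cite{HSS} for their distributed use, \cite{KP} for a version with average degrees, and \cite{ACK} for the coloring of near-cliques as a matching problem.

\subsection{Step 1: Computing the Plans}

Throughout this step, $H$ is the current graph of one plan, and degrees refer to $H$.

\paragraph{Parts} A \emph{kernel} is a nonempty set $Q$ of at most $(1+\eta)k$ vertices, each of degree at most $(1+\eta)k$ and with at least $(1-\eta)k$ neighbors in $Q$. Its \emph{near-clique} $K$ consists of all vertices of degree at most $(1+\eta)k$ with at least $0.999k$ neighbors in $Q$. Counting the edges that leave $Q$ gives $|K\setminus Q|\le3\eta k$. Therefore
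\begin{equation}\label{eq:near}
\text{each vertex of $K$ has at most $0.002k$ neighbors outside $K$ and $0.002k$ non-neighbors in $K$.}
\end{equation}
The plan maintains a family of disjoint kernels, and extends it to a maximal one in each phase. Their near-cliques are disjoint. These and the remaining single vertices (\emph{singletons}) are the \emph{parts}. We remove only whole parts. So surviving near-cliques can only grow, and an edge inside a part never becomes an edge between parts.

In a near-clique $K$, greedily choose disjoint non-adjacent pairs until none is left or $\lfloor0.01k\rfloor$ are chosen. Let $\mu$ be their number. The pairs and the unpaired vertices are the \emph{nodes} of $K$. A singleton has one node and $\mu=0$. For a part with $q$ nodes, put
\[
\sigma=k+1-q,\qquad \kappa=q\sigma .
\]
Let $e(z)$ be the number of edges from a node $z$ to other parts, and let $e(K)=\sum_ze(z)$. We claim that
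\begin{equation}\label{eq:cap}
\kappa\ \ge\ k|K|-2|E(K)|+\mu k/2\qquad\text{and}\qquad\sigma\ge1 .
\end{equation}
By \eqref{eq:near}, the number $\bar e$ of non-edges in $K$ satisfies $2\bar e\le\mu k/4$, whichever way the pairing stopped. With $g(x)=x(k+1-x)$, we have $k|K|-2|E(K)|=g(q+\mu)+2\bar e$ and $g(q)-g(q+\mu)=\mu(2q+\mu-k-1)\ge3\mu k/4$. This gives the first claim. If $\mu>0$, then it and $\mad(G)\le k$ give $\kappa>0$. If $\mu=0$, then $K$ is a clique and $q\le k$.

Let $\psi(y)=\max\{y,y/2\}$. Note that $y\le\psi(y)\le y^+$, and that $\psi(y+j)\ge\psi(y)+j/2$ for $j\ge0$. A part is \emph{loose} if
\[
\textstyle\sum_z\psi(\sigma-e(z))\ge\xi\kappa .
\]
With $P=\sum_z(e(z)-\sigma)^+$, the left side equals $\kappa-e(K)+P/2$. Since $P\le e(K)$, a loose part has $e(K)\le2\kappa$.

A part is \emph{tight} if it is not loose and $P+2\mu k\le\sqrt\xi\kappa$. \emph{In a tight part we undo the pairing}, and redefine $q,\sigma,\kappa$ accordingly. This lowers $\sigma$ by $\mu\le\sqrt\xi\sigma/2$, lowers $\kappa$ by at most half, and raises $P$ by at most $2\mu k$. So a tight part satisfies $\sigma\ge1$ and
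\begin{equation}\label{eq:tight}
e(K)\ge(1-\xi)\kappa,\qquad \textstyle\sum_{z}(e(z)-\sigma)^+\le2\sqrt\xi\kappa .
\end{equation}
A tight near-clique has $\sigma\le\eta k+1$.

\paragraph{Three Types of Layers} In each phase, each vertex is \emph{marked} independently with probability $\eta/2$. All plans use the same marks. A layer assigns \emph{levels} to its parts and names some vertices \emph{candidates}. It has one of three types.
\begin{description}
\item[Type L.] The layer consists of loose parts, on level $0$. There are no candidates.
\item[Type S.] The layer consists of tight singletons, on levels $0,1,2$. Each candidate has at most $0.002k$ neighbors outside the layer. Each vertex on level $1$ or $2$ has at least $\gamma k$ neighbors on lower levels. Each vertex on level $0$, called a \emph{core}, has at least $\zeta k^2$ non-adjacent pairs of candidates in its neighborhood.
\item[Type C.] The layer consists of tight parts on level $0$ (\emph{cores}) and tight near-cliques on level $1$ (\emph{helpers}). Some edges are \emph{links}, and each part $K$ meets at least $\gamma\kappa(K)$ of them. A link joins a marked vertex $z$ of a core $K$ to an unmarked vertex $x$ of a helper $K'$, where $e(z)\le2\sigma(K)$ and $e(x)\le2\sigma(K')\le2\sigma(K)$. Every core is \emph{typical}: a singleton has at most $\eta k$ marked neighbors, and a near-clique has at most $\eta k$ marked vertices. The candidates are the unmarked vertices of the near-cliques in the layer.
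\end{description}
A phase consists of three stages, one for each type. A plan uses at most one of them.

\begin{lemma}\label{lem:plan}
W.h.p., every vertex $a$ obtains a plan of $O(\log n)$ such layers.
\end{lemma}
\begin{proof}
Let $m_r$ count the edges between parts that have an end in $B_r$. If $m_{r-3}<(1-\xi)m_r$, we replace $r$ by $r-3$ and end the phase. Otherwise, call a part \emph{inner} if it meets $B_{r-2}$; it then lies in $B_r$. Consider the $m$ edges between parts that touch an inner part. We have $m\ge(1-\xi)m_r$, and at most $2\xi m$ of these edges touch a part that is not inner.

We find a layer that touches at least $\xi m$ of these edges in expectation. It follows that w.h.p.\ $m_r=0$ after $O(\log n)$ phases. The part of $a$, if still present, is then loose and is removed next.

If the loose inner parts touch at least $\xi m$ of the edges, we remove them all. Otherwise, let $\mathcal N$ be the set of the other inner parts. At most $3\xi m$ edges leave their union. Applying $\mad(G)\le k$ to this union and using \eqref{eq:cap} gives
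\[
\textstyle\sum_{K\in\mathcal N}\big(e(K)-\kappa+\mu k/2\big)\le3\xi m,
\]
where the parameters are those before any pairing is undone. Each $K\in\mathcal N$ has $e(K)-\kappa>P/2-\xi\kappa$. Hence $\sum_{\mathcal N}\kappa\le3m$ and $\sum_{\mathcal N}(P+\mu k)\le12\xi m$. As $e(K)\le\kappa+P$, the parts of $\mathcal N$ that are not tight touch $O(\sqrt\xi)m$ edges. By \eqref{eq:tight}, so do the vertices $z$ of tight inner parts with $e(z)>2\sigma$. Thus all but $O(\sqrt\xi)m$ of the $m$ edges are \emph{good}: both ends lie in tight inner parts and satisfy $e(z)\le2\sigma$.

\emph{Case 1: at least $\delta m$ good edges touch a near-clique.} Write each as $zx$, where the part of $x$ has the smaller $\sigma$; this part is a near-clique. With probability at least $\eta/4$, the vertex $z$ is marked, $x$ is unmarked, and the part of $z$ is typical. Keep these edges. Split the parts into cores and helpers so that at least a quarter of the kept edges have $z$ in a core and $x$ in a helper, and make those edges links. Then repeatedly discard any part with fewer than $\gamma\kappa$ links, together with its links. What remains is a layer of Type C. Its expected number of links is at least $\eta\delta m/16-3\gamma m\ge\xi m$.

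\emph{Case 2: otherwise.} Let $T$ be the set of tight inner singletons. All but $2\delta m$ of the edges lie inside $T$, so $m\le k|T|$. Given $A_0\subseteq T$, define
\[
A_{j+1}=A_j\cup\{v\in T:|N(v)\cap A_j|\ge\gamma k\}\qquad(j=0,1).
\]
The candidates are the vertices of $A_1$ with at most $0.002k$ neighbors outside $A_2$. Start with $A_0=T$. While some $v\in A_0$ has more than $\zeta k/2$ neighbors $x$ that are not candidates, record these pairs $(v,x)$, delete $v$ from $A_0$, and update the other sets. All these sets only shrink.

We count the recorded pairs. At most $2\delta k|T|$ have $x\notin T$. At most $\gamma k|T|$ are recorded while $x\in T\setminus A_1$, since $x$ has fewer than $\gamma k$ neighbors in $A_0$ when it leaves $A_1$. For the same reasons, at most $(2\delta+\gamma)k|T|$ adjacent pairs $(x,y)$ ever satisfy $x\in A_1$ and $y\notin A_2$. So only $O(\delta)|T|$ vertices are ever in $A_1$ without being candidates, and each is the $x$ of at most $2k$ recorded pairs.

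Hence $O(\delta/\zeta)|T|\le|T|/2$ vertices are deleted, and the final $A_0$ touches at least $m/5$ edges. We remove $A_2$, with levels $A_0$, $A_1\setminus A_0$ and $A_2\setminus A_1$.

Each core has at least $(1-\zeta)k$ candidate neighbors. Suppose they span fewer than $\zeta k^2$ non-edges. Discard the at most $2\sqrt\zeta k$ of them that lie in $\sqrt\zeta k$ or more of these non-edges. The rest form a kernel of singletons, contrary to maximality. So the layer has Type S.
\end{proof}

From now on the plans are fixed. Every vertex of $L_i$ has degree at most $(1+\eta)k$ in $G_i$.

\subsection{Step 2: Merging the Plans}

Each vertex takes the lexicographically least pair (stage, level) that any plan gives it. It is a \emph{candidate} if some plan names it one in that stage. So a candidate has at most $0.002k$ neighbors in higher stages.

The \emph{remnant} of a removed near-clique $K$ consists of its vertices that took the stage and level of $K$. Its other vertices are \emph{lost}. A node survives if one of its vertices does. A remnant is \emph{large} if it has at least $0.9k$ nodes. By \eqref{eq:near}, if near-cliques $K_1,K_2$ removed in stage $i$ share a vertex, then
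\begin{equation}\label{eq:overlap}
|(K_2\cap V(G_i))\setminus K_1|\le0.004k .
\end{equation}
Hence intersection is an equivalence relation on large remnants. We keep one remnant from each class, and call it a \emph{clique unit}. It has diameter at most $2$. Every other vertex is a \emph{singleton unit}.

Units are ordered into \emph{ranks}: by stage, then by level, and then with clique units below singleton units. There are $O(\log n)$ ranks. We need two facts.
\begin{enumerate}[label=(M\arabic*)]
\item A singleton unit that lies in a remnant has at least $0.07k$ neighbors of lower rank. Indeed, either its near-clique lost at least $0.08k$ vertices, or the remnant is large and, by \eqref{eq:overlap}, lies almost entirely in a clique unit.
\item The vertices lost by a clique unit have lower rank and are not candidates of its stage. Indeed, only a helper can lose a vertex within its stage. By \eqref{eq:overlap}, a helper with a large remnant meets no core near-clique of that stage. So the vertex is a singleton core, and is marked.
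\end{enumerate}

\paragraph{Room} At any time, some candidates will be \emph{pinned} to a color. A \emph{blocker} of a node $z$ is a neighbor outside its unit that has at least its rank, or that is pinned and has the same stage. Colors of blockers are \emph{blocked} at $z$. Let $\beta(z)$ count the colors that are blocked at $z$ and are not pinned in its unit; for a singleton unit, count all blocked colors.

Given the pins of its stage and the colors of the higher stages, a unit is \emph{roomy} if the following holds however the other vertices are colored.
\begin{itemize}
\item For a singleton unit $v$: $\beta(v)\le(1-\xi)k$.
\item For a clique unit $U$ with $q_U$ nodes and $\sigma_U=k+1-q_U$: the set $M$ of its unpinned nodes satisfies $|M|\ge0.8k$ and $\sum_{z\in M}\psi(\sigma_U-\beta(z))\ge\xi q_U\sigma_U$.
\end{itemize}
By (M2), all possible blockers of a node $z$ of $U$ are counted in $e(z)$. There are at most $0.004k$ of them, and their numbers sum to at most $2k\sigma_U$ over $U$.

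\subsection{Step 3: Making Room by Pinning Colors}

The coloring will run in iterations $t=1,\dots,O(\log n)$, each of $O(1)$ rounds. Let $\phi_t$ be the partial coloring after iteration $t$, with $\phi_0$ empty. In iteration $t$, a stage ignores the lower stages and sees the higher stages as colored by $\phi_{t-1}$. Fix a stage $i$. Distances now refer to $G[L_i]$.

\paragraph{Versions} Pins must react to changes in the higher stages, and we want every new pin to have a fresh random color. The \emph{rivals} of a candidate $x\in L_i$ are its candidate neighbors in $L_i$ with larger identifier. The vertex $x$ has a clock, which starts at a uniformly random offset in $[0,1)$. In iteration $t\ge2$ it advances by
\[
\frac{\#\{\text{higher-stage neighbors $w$ with }\phi_{t-1}(w)\ne\phi_{t-2}(w)\}}{\eta k}
+\frac{\#\{\text{rivals that renewed in iteration }t-1\}}{10k}.
\]
In iteration $1$, and whenever its clock passes an integer, $x$ \emph{renews}: it starts a new \emph{version}. Each version has a \emph{draw} in $[1000k]$, specified below.

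The \emph{list} of $x$ contains the colors it has seen on higher-stage neighbors, and the versions its rivals have had, during its current version. By the clock rule, the list holds at most $h(x)+\eta k$ colors, where $h(x)\le0.002k$ is the number of higher-stage neighbors. It holds at most $14k$ versions.

The vertex $x$ is pinned to its current draw if this draw lies in $[k]$, is not a listed color, and is not the draw of a listed version. Otherwise it is unpinned. We call this its \emph{status}. Adjacent pins of the stage then have different colors.

The \emph{data} of a vertex are its version number and list, if any, and the colors it sees on higher-stage neighbors. All data are determined by the clock offsets and the randomness of the higher stages. We denote this information by $\mathcal F$. It does not involve the draws of stage $i$.

In the next two lemmas the data are fixed, and the draws are independent and uniform.

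\begin{lemma}\label{lem:gain}
Let $X,Y$ be disjoint sets of candidates, with weights $w_x\in[0,1]$ on $X$, such that $w(X),|Y|\le2k$. Let $\mathcal P\subseteq X\times Y$ be a set of non-adjacent pairs, each having at least $\eta k$ colors in neither list. Suppose $\sum_{(x,y)\in\mathcal P}w_x\ge\gamma^2k^2$. Then, with probability $1-e^{-\Omega(k)}$, the vertices of $X$ pinned to a color that is also pinned in $Y$ have total weight at least $\gamma^3k$.
\end{lemma}
\begin{proof}
For a color $c$, let $\mathcal P_c$ consist of the pairs with $c$ in neither list, and let $W_c=\sum_{\mathcal P_c}w_x$. Such a pair is \emph{matched} if both vertices draw $c$. It is \emph{spoiled} if, in addition, a version in one of their lists draws $c$. Let $f_c$ be the weight of the vertices of $X$ in matched pairs, and let $g_c$ be the sum of $w_x$ over spoiled pairs, both truncated at $1$. The weight in the statement is at least $\sum_c(f_c-g_c)$.

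Put $\pi=1/(1000k)$. Then $\mathbb E g_c\le28k\pi\cdot\pi^2W_c$. Next,
\[
f_c\ge\sum_{(x,y)\text{ matched}}w_x\Big(1-\#\{y'\in Y\setminus\{y\}\text{ drawing }c\}-w(\{x'\in X\setminus\{x\}\text{ drawing }c\})\Big).
\]
Indeed, if two vertices of $Y$ draw $c$, the right side is at most $0$. Otherwise this follows from $\min\{1,\sum a_j\}\ge\sum a_j-\sum_{j<j'}a_ja_{j'}$ for $a_j\in[0,1]$. Thus $\mathbb E f_c\ge(1-4k\pi)\pi^2W_c$. Since $\sum_cW_c\ge\eta\gamma^2k^3$, we get $\mathbb E\sum_c(f_c-g_c)\ge2\gamma^3k$.

The indicators that a given version draws a given value are negatively associated \cite{DR}. The $f_c$ are nondecreasing functions of disjoint sets of them, so Hoeffding's inequality applies to $\sum f_c$ \cite{DR}. The same holds for $\sum g_c$.
\end{proof}

\begin{lemma}\label{lem:room}
Each unit is roomy with probability $1-e^{-\Omega(k)}$.
\end{lemma}
\begin{proof}
A candidate can be pinned only if its draw lies in $[k]$. These events are independent and have probability $0.001$. All upper bounds on pins below follow from this by Hoeffding's inequality. In particular, we may assume that at most $0.01k$ vertices are pinned in a given clique unit or neighborhood. This gives $|M|\ge0.8k$, and settles the units in (M1).

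Every other unit comes from a part of some plan. We use $\sigma,\kappa,e$ for the parameters of that part.

\emph{Clique units.} Suppose the unit lost $j$ nodes, so that $\sigma_U=\sigma+j$. If the part was loose, there are no pins, and the sum in the definition of room is at least $\xi\kappa-j\sigma+jq_U/2\ge\xi q_U\sigma_U$.

Suppose it was tight. Call one of its links \emph{saved} in either of two cases: its end in the part is lost; or that end is in $M$, and the other end is a non-blocker or is pinned to a color pinned in the unit. Lost vertices carry at most $2\sigma j$ links. By \eqref{eq:tight} and $\psi(y)\ge y$, the sum is at least
\[
j|M|-2\sigma j+\#\{\text{saved links}\}-2\sqrt\xi\kappa .
\]
So it suffices to save $\gamma^3\kappa$ links.

For a helper, the far ends of the links are marked and have lower rank, so they never block. Each vertex carries at most $2\sigma$ of the at least $\gamma\kappa$ links. So, except with probability $e^{-\Omega(k)}$, pinned vertices carry at most half of the links, and the others are saved.

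For a core, links with an end in a lower stage are saved. We may thus assume that at least $\gamma\kappa/2$ links have both ends in $L_i$. Let $X$ be their far ends, and let $2\sigma w_x$ be the number of these links at $x$. Let $Y$ be the unmarked vertices of the unit. Each $x$ has at least $k/2$ non-neighbors in $Y$. Lemma~\ref{lem:gain} now saves $2\sigma\gamma^3k\ge\gamma^3\kappa$ links.

\emph{Singleton units.} A loose singleton has degree at most $(1-\xi)k$. A tight singleton $v$ has degree at most $(1+2\sqrt\xi)k$ in its plan, so it suffices that $\beta(v)$ is at least $\gamma^3k$ below this degree. On levels $1$ and $2$ of Type S, this holds because at least $\gamma k/2$ neighbors of lower rank stay unpinned.

Let $v$ be a core. We may assume that fewer than $\gamma^2k$ of its neighbors in the plan have lower stage. It suffices to find $2\gamma^2k^2$ non-adjacent pairs of candidates in $N(v)\cap L_i$. We can then split these candidates into $X$ and $Y$, separating half of the pairs, and apply Lemma~\ref{lem:gain} with unit weights. In Type S, at least $(\zeta-2\gamma^2)k^2$ pairs remain, which is enough.

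In Type C, let $X$ be the set of far ends of links of $v$ that lie in $L_i$, so $|X|\ge\gamma k/2$. Let $x\in X$. As $v$ was a singleton, it had fewer than $0.999k+3\eta k$ neighbors in the near-clique of $x$, and hence at least $96\eta k$ outside it. At most $3\eta k$ of those are adjacent to $x$, and at most $\eta k$ are marked. All unmarked vertices of $L_i$ are candidates. So if $v$ has fewer than $40\eta k$ higher-stage neighbors, each $x\in X$ lies in at least $50\eta k$ suitable pairs, which is enough.

Otherwise, choose a set $B$ of colors that contains those of the higher-stage neighbors of $v$, with $40\eta k\le|B|\le h(v)$. Each $x\in X$ lists at most $4\eta k$ colors. Apply Lemma~\ref{lem:gain} with a set $Y$ of $k$ imaginary isolated candidates, each with list $[k]\setminus B$. It shows that at least $\gamma^3k$ vertices of $X$ are pinned to colors in $B$, as required.
\end{proof}

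\paragraph{Removing the Failures} Since $k$ may be much smaller than $\log n$, some units will fail. We repair them with Moser's algorithm \cite{Moser,MT}, and need its output to be stable when the instance changes.

Consider an ordered family of bad events, each on a fixed set of independent variables. Suppose each has probability at most $p$ and shares variables with at most $D$ events, itself included, which we call \emph{adjacent} to it. Each variable has a table of independent samples and starts at the first. The procedure \textsc{Solve} scans the events once, and calls \textsc{Fix} on each that holds when it is reached. The call $\textsc{Fix}(E)$ advances the variables of $E$ to their next samples. Then, while an event adjacent to $E$ holds, it calls \textsc{Fix} on the first such event. A completed call leaves no new event holding, so no event holds at the end.

Run \textsc{Solve} on two instances with the same variable sets, order and tables. A \emph{cluster} is a connected component of the events that are fixed in at least one of the two runs.

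\begin{lemma}\label{lem:lll}
Suppose $D=k^{O(1)}$ and $p=e^{-\Omega(k)}$. Both runs terminate almost surely. If the instances agree on a cluster, the outputs agree on its variables. A given event lies in a cluster of size at least $j\ge1$ with probability $e^{-\Omega(kj)}$.
\end{lemma}
\begin{proof}
On an instance with $j$ events, the first $m$ calls form a labeled ordered forest. There are at most $4^m$ shapes, $2^j$ sets of roots, and $D^m$ labelings of the other calls. A given forest requires $m$ events to hold on specified disjoint table entries. So $m$ calls occur with probability at most $2^j(4Dp)^m$. This proves termination.

In either run, the variables of a cluster are changed only by calls in that cluster. These calls are exactly those that \textsc{Solve} makes on the cluster alone. This proves the second claim. It also shows that if a given set of $j$ events is a cluster, then \textsc{Solve} makes at least $j/2$ calls on that set alone, in one of the instances. At most $(eD)^j$ connected sets of size $j$ contain a given event. Summing $2(2eD)^j(4Dp)^{j/2}$ over the sizes proves the last claim.
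\end{proof}

We take one variable for each candidate: the sequence of draws of all its versions. We take one event for each unit: that it is not roomy. The event is placed at a vertex of the unit, and depends only on data and variables within distance $4$. Let $\E_t$ be the instance given by the data of iteration $t$. For $t\le0$ its events are empty. Given $\mathcal F$, Lemma~\ref{lem:room} shows that Lemma~\ref{lem:lll} applies.

A vertex $x$ cannot know all of $\E_t$. It uses the instance $\E^x_t$ in which each event at distance $d$ from $x$ is taken from $\E_{t-d}$. Flooding data and tables makes this instance known to $x$ in time.\footnote{The tables can be cut off after $n^2$ samples. By the proof of Lemma~\ref{lem:lll}, w.h.p.\ no run needs more.} In iteration $t$, the vertex $x$ runs \textsc{Solve} on $\E^x_t$ from the start of the tables, and computes its status from the resulting draws and its current list. The same tables are used in all iterations. The \emph{default} draws and statuses are those given by the first samples.

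\begin{lemma}\label{lem:dist}
Let $A\ge1$ and $1/2\le\lambda<1$. Suppose that, for all $t\ge2$, the data of each vertex of $L_i$ change in iteration $t$ with probability at most $A\lambda^t$. Then for each $v\in L_i$ and each $t$, the following hold except with probability $k^{-2}A\lambda^t$.
\begin{enumerate}[label=(\alph*)]
\item The statuses within distance $3$ of $v$ are those given by \textsc{Solve} on $\E_t$. In particular, the unit of $v$ is roomy.
\item The status of $v$ is the same in iterations $t-1$ and $t$, or it is the default status in both.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d^*$ be the least $d\ge0$ such that $t-d-10\le1$, or some data within distance $d+10$ of $v$ changed in iterations $t-d-10,\dots,t$. It is determined by $\mathcal F$, and $\Pr[d^*=d]\le k^{O(1+d)}A\lambda^t$.

Consider $\E_t$ and the instances $\E^x_t,\E^x_{t-1}$ for $x$ within distance $3$ of $v$. They agree on all events at distance less than $d^*$ from $v$. The exceptional case is that, for some two of them, a cluster contains an event within distance $10$ of $v$ and an event at distance at least $d^*$, possibly the same. Given $\mathcal F$, this has probability $e^{-\Omega(k(1+d^*))}$ by Lemma~\ref{lem:lll}. Summing over $d^*$ gives the stated bound.

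Outside this case, all the runs agree on the variables within distance $4$ of $v$, which gives (a). If $d^*>0$, the data of $v$ did not change, so neither did its status. If $d^*=0$, no run changes these variables at all.
\end{proof}

\subsection{Step 4: Coloring All Layers at Once}

Let $p_0$ be a small absolute constant.

\begin{framed}
\noindent\textbf{One Iteration, run by each unit}
\begin{enumerate}
\item \emph{Pin.} Update the statuses. A pinned vertex takes its pinned color. A vertex that ceases to be pinned becomes uncolored.
\item \emph{Erase.} An unpinned node loses its color if that color is blocked at it or pinned in the unit.
\item \emph{Propose.} Let $F$ be the set of colors not used in the unit. Each uncolored node $u$, independently with probability $p_0$, picks a uniform $c\in F$ and acts as follows.
\begin{itemize}
\item If $|F|\ge k/10$, it proposes $c$ for itself.
\item If $|F|<k/10$ and $|M|\ge0.8k$, it picks uniform $y,z\in M$. If they are distinct and colored, it proposes $c$ for $z$, the color of $z$ for $y$, and the color of $y$ for itself.
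\end{itemize}
\item \emph{Accept.} A proposal is rejected if it shares a node or its color $c$ with another proposal of the unit. It is also rejected if it gives a node a color that is blocked there, or that is proposed for a same-stage blocker of that node. All other proposals are carried out.
\end{enumerate}
\end{framed}

The unpinned nodes of a unit always have distinct colors. So if a clique unit has $\nu\ge1$ uncolored nodes after Erase, then $|F|\ge\sigma_U+\nu-1\ge\max\{\sigma_U,\nu\}$. In every state and every unit, for each node $w$ and color $c$,
\begin{equation}\label{eq:spread}
\Pr[c\text{ is proposed for }w]\le\frac{O(p_0)}{k}\Big(\mathbf 1[w\text{ is uncolored}]+\frac{\nu}{|F|}\Big)\le\frac{O(p_0)}k .
\end{equation}
This follows by considering $w$ in each of the roles $u,y,z$.

\begin{lemma}\label{lem:try}
In a roomy unit, each node that is uncolored after Erase gets colored with probability at least $p_1=p_0\xi/16$.
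\end{lemma}
\begin{proof}
We first show that $u$ makes a proposal with no blocked color with probability at least $p_0\xi/8$. For a singleton unit this is the definition of room. For a clique unit with $|F|\ge k/10$, it holds because $u$ has at most $0.004k$ blockers.

Suppose $f=|F|<k/10\le|M|/8$. Call the color of an unpinned node \emph{heavy} if it is blocked at half of $M$ or more. Let there be $b$ heavy colors, of which $b(z)$ are blocked at $z$. The number of colors in $F$ that are not blocked at $z$ is at least
\[
(f+b(z)-\beta(z))^+\ \ge\ \psi(\sigma_U-\beta(z))+(f-\sigma_U+b(z))/2 .
\]
So there are at least $\xi q_U\sigma_U+(f-\sigma_U)|M|/2+b|M|/4$ unblocked pairs $(z,c)\in M\times F$. Discard those in which $z$ is uncolored or has a heavy color. They number at most $(\nu+b)f\le f+(f-\sigma_U+b)|M|/8$. At least $\xi|M|f-f\ge\xi|M|f/2$ pairs remain.

For each remaining pair, the color of $z$ is unblocked at half of the nodes $y\in M$ or more. Exclude $z$, the at most $|M|/8$ uncolored nodes, and the at most $0.004k$ nodes whose color is blocked at $u$. At least $|M|/4$ choices of $y$ remain. This proves the first claim.

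Now fix such a proposal. The other proposals are independent of it. By $\nu\le\min\{|F|,|M|\}$ and \eqref{eq:spread}, they cause its rejection with probability $O(p_0)\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ge k_0$]
Say that $w$ \emph{hits} a node $z$ in iteration $t$ if $w$ gets a new pin or an accepted color in iteration $t$, and this erases $z$ in iteration $t$ or $t+1$. By the acceptance rule, every erasure of $z$ is due to a hit from a higher rank or from a pin of its own stage.

Divide the actions of the algorithm into $O(\log n)$ \emph{groups}. We go through the stages from the top. For each, we take first its Pin actions, and then the other actions of its ranks, one rank at a time from the top. Let $\lambda=1-p_1/2$. We maintain a number $A\ge k$ such that the groups treated so far satisfy, for all $w,z,t$,
\begin{equation}\label{eq:ind}
\Pr[\text{they change $w$ in iteration }t]\le A\lambda^t,\qquad
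\Pr[\text{they make $w$ hit $z$ in iteration }t]\le A\lambda^t/k .
\end{equation}
We show that adding a group multiplies $A$ by at most an absolute constant. For a nonnegative function $f$ on the nodes of the group, define
\[
\|f\|=\max\Big\{\max_zf(z),\ \max_U\frac1{\sigma_U}\sum_{z\in U}f(z)\Big\},
\]
where $U$ ranges over its clique units.

\emph{A group of pins.} Let $r_t(x)$ be the probability that $x$ renews in iteration $t$. The advances of its clock are independent of its offset, because rivals have larger identifiers. So for $t\ge2$,
\[
r_t(x)\le\frac{h(x)}{\eta k}A\lambda^{t-1}+\frac1{10k}\sum_{y\text{ rival of }x}r_{t-1}(y).
\]
There are at most $2k$ rivals, so induction gives $r_t(x)=O(A\lambda^t)$. Summing over a clique unit then gives $\sum_Ur_t\le O(\sigma_UA\lambda^t)+\frac15\sum_Ur_{t-1}$. Since $\sum_Ur_1\le A$, we obtain $\|r_t\|=O(A\lambda^t)$.

Data change only through higher-stage changes and renewals. So Lemma~\ref{lem:dist} applies, with exceptional probability $O(k^{-2}A\lambda^t)$. Outside the exceptional case, every change of status is a change of default status.

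The default status of $x$ changes only if $x$ renews or a new list entry equals its default draw. The default draws are independent of $\mathcal F$, so each new entry does this with probability at most $1/k$. Hence the probability $s_t(x)$ of a status change satisfies $\|s_t\|=O(A\lambda^t)$.

Lists only grow within a version, so a new default pin requires a renewal. The default draw of a version begun in iteration $t$ has no effect on the instances of earlier iterations. It is therefore independent of $\mathcal F$, of $\phi_{t-1}$, and of $\phi_t$ on the lower stages. Thus $x$ hits a given node with probability at most
\begin{equation}\label{eq:pinhit}
r_t(x)/k+O(k^{-2}A\lambda^t).
\end{equation}
This proves \eqref{eq:ind} for the group.

\emph{A rank.} Let $u_t(z)$ be the probability that $z$ is uncolored after Erase in iteration $t$. By Lemmas~\ref{lem:dist} and~\ref{lem:try},
\[
u_{t+1}(z)\le(1-p_1)u_t(z)+O(k^{-2}A\lambda^t)+s_{t+1}(z)+\Pr[z\text{ is erased in iteration }t+1].
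\]
Each possible blocker contributes $O(A\lambda^t/k)$ to the last term. There are at most $2k$ of them for a node, and at most $2k\sigma_U$ in total for a clique unit. By \eqref{eq:pinhit}, the pins inside $U$ contribute $O(\sigma_UA\lambda^t/k)$ for each node. Therefore
\[
\|u_{t+1}\|\le(1-p_1)\|u_t\|+O(A\lambda^t).
\]
Since $\|u_1\|\le A$ and $\lambda=1-p_1/2$, this gives $\|u_t\|=O(A\lambda^t)$.

To hit $z$ through a proposal in iteration $t$, the node $w$ must be proposed one particular color. This is the color of $z$ before Propose if $z$ has the same stage, and $\phi_t(z)$ if $z$ has a lower stage. Neither depends on the coins of these proposals. So \eqref{eq:spread} bounds the probability of a hit by $O(\|u_t\|/k)$, and that of any proposal for $w$ by $O(\|u_t\|)$. Erasures were bounded above. This proves \eqref{eq:ind} for the rank.

After all groups, $A=n^{O(1)}$. So for some $t=O(\log n)$, w.h.p.\ no color changes in iteration $t$, no node is uncolored, and Lemma~\ref{lem:dist}(a) holds everywhere. Then pins conflict neither with each other nor with higher stages, and unpinned nodes conflict neither with blockers nor within their units. Hence $\phi_t$ is a proper $k$-coloring.
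\end{proof}

\section{Coloring for Low-Arboricity Graphs}\label{sec:low}

Now let $3\le k<k_0$. Constants may depend on $k$, and a \emph{short} path is one of constant length. As in algorithms for $\Delta$-coloring \cite{GHKM,BBN}, we make room at a vertex by giving two of its neighbors the same color.

A \emph{Gallai tree} is a connected graph whose blocks are cliques or odd cycles. A connected graph that is not a Gallai tree can be colored from any lists whose sizes are at least the degrees \cite{Borodin,ERT}. Fix constants $k\ll\rho\ll R\ll1/\xi$, with $R$ even. An \emph{anchor} of a graph is either a vertex of degree less than $k$, or a connected set of at most $k^{R+1}$ vertices of degree at most $k$ that does not induce a Gallai tree. Any partial $k$-coloring of the other vertices extends to an anchor.

\subsection{Step 1: Computing the Plans}

Call $v$ \emph{regular} if its ball of radius $R$ induces a Gallai tree and contains only vertices of degree $k$. In this ball, the \emph{descendants} of $z\neq v$ are the vertices that $z$ separates from $v$. Its \emph{children} are its neighbors among them. The children of $v$ are all its neighbors.

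A vertex $z\ne v$ at depth less than $R-1$ has a child, because the block leading towards $v$ contains at most $k-1$ of its edges. If it has only one child, the edge to it is a bridge, and that child has $k-1\ge2$ children. So the number of vertices $j$ generations below $z$ is at least $2^{\lfloor j/2\rfloor}$, as long as their depth is less than $R$.

\begin{lemma}
Every vertex has a plan of $O(\log n)$ layers, each of one of two kinds in the current graph $H$: a union of anchors, or the union of the radius-$R$ balls around a set of regular vertices, called \emph{sites}. In the ball of a site, every vertex at depth $5\rho$ has a site among its descendants.
\end{lemma}
\begin{proof}
Let $U=V(H)\cap B_r$. We shrink $U$ by a factor $1-\xi$ in each phase. If more than $\xi|U|$ of its vertices lie outside $B_{r-1}$, decrease $r$. Otherwise, let $J$ be induced by the vertices of $U\cap B_{r-1}$ of degree at most $k$. If the anchors contained in $J$ cover at least $\xi|U|$ vertices, remove them.

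Otherwise, $H[U]$ has at most $2\xi|U|$ vertices of degree below $k$. Its average degree is at most $k$, so only $O(\xi)|U|$ of its vertices and edges are not in $J$. Hence at least $|U|/2$ vertices are regular and have their radius-$R$ ball in $J$. Take these as sites, and repeatedly delete a site that violates the last condition of the lemma.

Suppose $v$ is deleted because of a vertex $z$ at depth $5\rho$. Charge the deletion to all descendants $b$ of $z$ at depth $R/2$. There are $2^{\Omega(R)}$ of them. The current sites within distance $R/2$ of such a $b$ include $v$. They all lie within distance $5\rho$ of $z$, as none is a descendant of $z$. So each vertex is charged at most $k^{5\rho+1}$ times. For large $R$, at most $|U|/4$ sites are deleted. We remove the balls around the others.
\end{proof}

\subsection{Step 2: Pinning Pairs and Coloring the Layers}

All stages are prepared in parallel. Vertices of $L_i$ have degree at most $k$ in $G_i$. From now on, anchors are anchors of $G_i$ contained in $L_i$, and distances refer to $G[L_i]$. We repeatedly use the following fact. If a path in a layer $L_i^a$ starts in $L_i$, then it stays in $L_i$, or the vertex just before it first leaves is an anchor.

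Choose a maximal set $I$ of sites of the layers $L_i^a$ that lie in $L_i$, at distance more than $\rho$ from all anchors and more than $3\rho$ from each other. This takes $O(\log^*n)$ rounds \cite{Linial}. The radius-$\rho$ ball of a site in $I$ is the same as in its plan. Every vertex of $L_i$ has a short path to an anchor or to $I$.

Each $v\in I$ defines $N=100k$ \emph{options}. An option is a non-adjacent \emph{pair} with a common neighbor, its \emph{center}. Take $N$ vertices of one generation below $v$. Below each, descend three or four generations to a vertex $z$ with at least two children. If two children are non-adjacent, they form a pair with center $z$. Otherwise, take children $u,x$ of $z$ and a child $y$ of $u$, and use the pair $\{x,y\}$ with center $u$.

The neighbors of a pair are the \emph{clients} of its option. We choose $\rho$ so that all of these lie at depth less than $\rho$. Different pairs are at distance at least $3$. Deleting one pair leaves short paths from its center, through $v$, to the pairs and clients of all other options of $v$.

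\begin{lemma}\label{lem:options}
In $O(\log n)$ rounds, w.h.p., each site in $I$ can choose an option so that the following holds. After deleting the chosen pairs, every vertex of $L_i$ has a short path to an anchor or a chosen center.
\end{lemma}
\begin{proof}
The pairs and clients of unchosen options have such paths. Any vertex outside the pairs has a short path to an anchor or client that avoids all pairs. So it suffices to serve the clients of chosen options.

Let $w$ be a client of an option $o$ of $v$. If $w$ lies on the shortest path from $v$ to the center of $o$, it is served whenever $o$ is chosen. Otherwise, the pair of $o$ contains no descendant of $w$. Descend from $w$ to depth $5\rho$, and on to a site $v'$ of the same plan. Either we meet an anchor, or $v'\in L_i$. In the latter case, $v'$ is within distance $4\rho$ of an anchor or a client, and a shortest path there stays at distance more than $\rho$ from $v$.

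Stop the whole walk at its first vertex that lies in an anchor or is a client of an option other than $o$. The walk is short and avoids all pairs. If it ends in an anchor, $w$ is served. Otherwise, call its end $f(w)$.

For each $w'$ in the image of $f$, consider the options with a client in $\{w'\}\cup f^{-1}(w')$. There are at least two. If one is unchosen, all these clients are served. Arrange these options in a cycle, and forbid choosing two consecutive ones. An option has at most $2k$ clients, so it occurs in at most $8k$ constraints.

Under uniform choices, a constraint fails with probability $p\le N^{-2}$. It depends on at most $d$ others, where $d+1\le16kN$, and these are at constant distance. So $ep(d+1)<1/2$. Under this condition, the algorithm of Chung, Pettie and Su \cite{CPS} satisfies all constraints in $O(\log^2d\cdot\log n)=O(\log n)$ rounds, w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k<k_0$]
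For all $i$ in parallel, compute an auxiliary $(k+1)$-coloring of $G[L_i]$ and a maximal family of disjoint, pairwise non-adjacent anchors. This takes $O(\log^*n)$ rounds. Call these anchors and the chosen centers \emph{roots}. Anchors avoid the pairs. So by Lemma~\ref{lem:options}, once the chosen pairs are deleted, every vertex is within constant distance of a root.

Color the stages from the top. In $L_i$, first give the chosen pairs color $1$. They form an independent set and have no higher-stage neighbors. Next, color the vertices outside the roots greedily, by decreasing distance from the roots, breaking ties by the auxiliary coloring. Each has an uncolored neighbor when its turn comes. Then color the chosen centers, each of which has two neighbors of the same color. Finally, extend the coloring to the anchors. Each stage takes $O(1)$ rounds.
\end{proof}

\section{Deterministic Coloring}\label{sec:det}

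We fix colors bit by bit with the help of weighted defective colorings \cite{Kuhn,KS}, following Ghaffari and Kuhn \cite{GK}, who also use vertex weights for arboricity. As in Lemma~\ref{lem:warm}, we let colored vertices lose their colors. This allows $O(\log\alpha)$ rounds to reduce the uncolored weight by a factor $\alpha^{\Omega(1)}$.

Fix an integer $L\ge1$, and let $s_g$ be a prime between $8L2^g$ and $16L2^g$.

\begin{lemma}\label{lem:round}
Consider a graph with a given proper $s_g^2$-coloring and nonnegative edge weights of total $W$. Some vertices have fixed $g$-bit labels, and every edge has an unlabeled end. In $O(gL^2)$ rounds, one can deterministically label the other vertices so that the edges with equal labels have weight at most $(1+1/L)^{2g-2}2^{-g}W$.
\end{lemma}
\begin{proof}
For $g=1$, go through the $O(L^2)$ color classes. Each unlabeled vertex takes the bit that minimizes its weight to labeled neighbors with the same bit.

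For $g\ge2$, fix first $\lfloor g/2\rfloor$ bits and then the remaining bits. For the second half, keep only the edges on which the first half agrees. Consider a half of $h\ge g/3$ bits. As $s_g^2\le s_h^6$, the given colors can be viewed as distinct polynomials of degree at most $5$ over $\mathbb F_{s_h}$. Each vertex, with polynomial $P$, picks the point $a$ that minimizes its weight to neighbors whose polynomial agrees with $P$ at $a$. It takes the auxiliary color $(a,P(a))$.

By averaging, the monochromatic edges carry at most a fraction $5/s_h\le2^{-h}/L$ of the current weight. Recurse on the other edges, which are properly $s_h^2$-colored. The fraction of the current weight on which this half agrees is at most
\[
\big((1+1/L)^{2h-2}+1/L\big)2^{-h}\le(1+1/L)^{2h-1}2^{-h}.
\]
Multiplying the bounds for the two halves proves the claim. The recursion has $g$ leaves, and each internal call adds $O(1)$ rounds.
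\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
In $O(\log n)$ rounds, compute an orientation with out-degree at most $d=3\alpha$ and a proper $O(\alpha^2)$-coloring \cite{BE10}. Let $N_j(v)$ count the directed walks of length $j$ that end at $v$, so that $\sum_vN_j(v)\le nd^j$. In $O(\log n)$ more rounds, compute
\[
w(v)=\sum_{j=0}^{\lceil\log_2n\rceil}(2d)^{-j}N_j(v).
\]
Then $w(v)\ge1$ and $w(V)\le2n$. The first omitted term of this sum is less than $1$, so $\sum_{u\to v}w(u)\le2d\,w(v)$.

Let $L=\lceil12/\eps\rceil$. Choose $q=2^g=O(\alpha^{1+\eps})$ such that $q\ge(9\alpha)^{1+\eps}$ and the initial coloring has at most $s_g^2$ colors. We maintain a proper partial $q$-coloring with uncolored set $U$, starting from $U=V$.

In one iteration, give each edge $u\to v$ that touches $U$ the weight $w(u)$. The total is at most $3d\,w(U)=9\alpha\,w(U)$. Color all of $U$ by applying Lemma~\ref{lem:round} to these edges, and then uncolor the tail of every monochromatic edge. The new uncolored set has weight at most
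\[
9\alpha\,q^{-1+3/L}\,w(U)\le q^{-\eps/4}w(U).
\]
After $O(1+\log n/(\eps g))$ iterations, $w(U)<1$, so $U$ is empty. Each iteration takes $O(g/\eps^2)$ rounds, and $g=O(\log n)$. The total is $O(\eps^{-3}\log n)$.
\end{proof}

\end{document}
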